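\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{A}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\apiv}{\mathsf{p}}
\newcommand{\aq}{\mathsf{q}}
\newcommand{\mt}{\mathrm{t}}
\newcommand{\orSN}{\mathcal{SN}}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\Bord}{Bord}
\DeclareMathOperator{\Bimod}{Bimod}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
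\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Untwisting twisted string nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ha\"ioun, Stewart and Sytilidis attach an oriented categorified 2-TQFT to a rigid category with a twisted pivotal structure, using string nets in surfaces foliated by a Morse function. We show that their string net modules are canonically independent of the foliation, whether or not it comes from a function.

We then prove that every twisted-pivotal finite tensor category is Morita equivalent to a pivotal one whose ordinary string nets give the same theory.

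Finally, for a tensor category with enough projectives, we prove that the theory extends to a once-extended non-compact 3-TQFT if and only if the category is finite and the module of the 2-sphere is non-zero. This confirms their expectation that non-unimodular categories can give 3-TQFTs.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A pivotal category with a tensor ideal assigns an admissible string net module to every oriented surface \cite{CGP,RST}. For the projective ideal of a finite tensor category, these modules form the Lyubashenko modular functor of the Drinfeld center \cite{MSWY}. If the category is spherical, and so in particular unimodular, the modules of closed surfaces extend to a non-compact 3-TQFT \cite{CGPV}. An open-closed theory with the same input was recently built in \cite{RW}.

A rigid category without a pivotal structure still has string nets in framed surfaces \cite{KST}. In \cite{HSS}, the return to oriented surfaces is made with an \emph{$\alpha$-twisted pivotal structure}, a coherent isomorphism $x^{**}\otimes\alpha\simeq\alpha\otimes x$ for an invertible object $\alpha$. The main theorem of that paper uses Cerf theory to construct a symmetric monoidal functor
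\[
\orSN^\alpha_\II:\Bord^{\mathrm{or}}_{12\sim}\to\Bimod^{hop}
\]
for every tensor ideal $\II$. Its value on a surface is computed from the singular foliation of any Morse function.

Three questions are left open there. Can one use a Morse foliation which does not come from a function? Are the resulting mapping class group representations new? And does the theory of a finite tensor category extend to dimension three whenever $\orSN^\alpha_\II(S^2)\neq0$, as the authors expect? We answer all three.

\subsection*{Results}

The first result strengthens the main theorem of \cite{HSS} in its full generality, and reproves it without Cerf theory.

\begin{theoremA}[See Theorem \ref{thm:oriented}]\label{A}
Let $\II$ be a tensor ideal in an $\alpha$-twisted-pivotal category. For every Morse singular foliation of an oriented cobordism $\Sigma$, and more generally for every cooriented foliation with finitely many singular points, the twisted string net module is canonically isomorphic to $\orSN^\alpha_\II(\Sigma)$. These isomorphisms are compatible with gluing and with diffeomorphisms.
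\end{theoremA}

The second result says that, for finite tensor categories, the twist can be removed. From here on in the introduction, the ground field $\kk$ is algebraically closed, of any characteristic.

\begin{theoremA}[See Theorem \ref{thm:untwist}]\label{B}
Let $\BB$ be an $\alpha$-twisted-pivotal finite tensor category, and let $n$ be the order of $\alpha$. Then $A=\unit\oplus\alpha\oplus\dots\oplus\alpha^{\otimes(n-1)}$ is an exact algebra, its category of bimodules $\BB^\natural={}_A\BB_A$ is a \emph{pivotal} finite tensor category, and there is an equivalence of oriented categorified 2-TQFTs
\[
\orSN^\alpha_{\Proj(\BB)}\simeq\orSN_{\Proj(\BB^\natural)}
\]
with the ordinary admissible string net theory of $\BB^\natural$.
\end{theoremA}

So the mapping class group representations are finite-dimensional, and they all arise from untwisted string nets. The third result decides exactly when the theory extends to dimension three. We call a 3-cobordism \emph{non-compact} if each of its components has non-empty incoming boundary.

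\begin{theoremA}[See Theorem \ref{thm:3d}]\label{C}
Let $\BB$ be an $\alpha$-twisted-pivotal tensor category with enough projectives, and $\II=\Proj(\BB)$. Then $\orSN^\alpha_\II$ extends to a once-extended non-compact 3-TQFT
\[
\Bord^{\mathrm{nc}}_{123}\to\Bimod^{hop}
\]
if and only if $\BB$ is finite and $\orSN^\alpha_\II(S^2)\neq0$. The extensions are then in bijection with the non-zero linear forms on the line $\orSN^\alpha_\II(S^2)$. They extend to all 3-cobordisms if and only if $\BB$ is a fusion category of non-zero global dimension.
\end{theoremA}

By \cite[Cor.~6.4]{HSS}, the condition on $S^2$ says that $\alpha$, with its twisted pivotal structure, is a square root of the distinguished invertible object with its Radford isomorphism. Non-unimodular examples are given there. Theorem \ref{C} turns them into 3-TQFTs, and Theorem \ref{B} identifies these with the theories of spherical categories. The two statements are compatible because unimodularity is not a Morita invariant.

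\subsection*{A few words on where the ideas come from}

A twisted pivotal structure is a pivotal structure, in the sense of Boyarchenko and Drinfeld \cite{BD}, for the dualizing object $\alpha^{-1}$. Such structures are known to govern open two-dimensional theories \cite{MW}. It is also known that a pivotal module category over a pivotal category has a pivotal dual \cite{Schaumann,ShimizuSerre,FGJS}, and Frobenius algebras for a general dualizing object are studied in \cite{FSSW}. The new observation behind Theorem \ref{B} is that the twist relation of \cite{HSS} always provides a symmetric Frobenius algebra, namely the group algebra generated by $\alpha$.

Our cutting arguments are the usual ones of skein theory \cite{Walker,RST,MSWY}, and string nets with colored regions appear in \cite{FSY}. For Theorem \ref{C} we use the handle presentation of \cite{Haioun}. The 2- and 3-handle maps are those of \cite{CGPV}. We obtain the 1-handle from a non-degeneracy statement, in the spirit of the work of Reutter and Walker described in \cite{Haioun}. We know of no reference for the once-extended string net theory even in the spherical non-semisimple case, so we construct it. A once-extended theory for modular categories, on decorated cobordisms, is given in \cite{DeRenzi}.

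\subsection*{Future directions}

We do not extend the theory down to points, and we make no claim about the cobordism hypothesis. Theorem \ref{B} has a version for non-abelian categories, included in Theorem \ref{thm:untwist}, but our untwisting always needs $\alpha$ to have finite order. Theorem \ref{A} has no such restriction.

\subsection*{Outline}

Section \ref{sec:piv} rewrites twisted pivotal structures as cyclic symmetries. Section \ref{sec:calculus} proves Theorem \ref{A}. Section \ref{sec:morita} shows that twisted string nets are Morita invariant, and Section \ref{sec:untwist} deduces Theorem \ref{B}. Theorem \ref{C} is proved in Section \ref{sec:3d}. Section \ref{sec:examples} gives examples, including a unimodular category with no twisted pivotal structure.

\section{Twisted pivotal structures}\label{sec:piv}

Categories are small and linear over a field $\kk$. We suppress associators, write $x$ for $\Id_x$, and do not assume that the unit is simple. The dual $x^*$ comes with $\ev_x:x^*\otimes x\to\unit$ and $\coev_x:\unit\to x\otimes x^*$, and $x\mapsto{}^*x$ is the inverse operation.

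If $\beta$ is invertible, the pair $(\coev_\beta^{-1},\ev_\beta^{-1})$ identifies $\beta^{**}$ with $\beta$. This identification respects isomorphisms and tensor products.

\begin{definition}[{\cite[Def.~3.2, Lemma 3.6]{HSS}}]
Let $\alpha$ be an invertible object of a rigid category $\BB$. An \emph{$\alpha$-twisted pivotal structure} is a natural isomorphism $\apiv_x:x^{**}\otimes\alpha\to\alpha\otimes x$ such that
\[
\apiv_\unit=\Id,\qquad \apiv_{x\otimes y}=(\apiv_x\otimes y)(x^{**}\otimes\apiv_y),\qquad \apiv_\alpha=\Id_{\alpha\otimes\alpha}.
\]
The last equation is the \emph{twist relation}. We put $K=\alpha^*$, and denote by $\aq_x:K\otimes x^{**}\to x\otimes K$ the mate of $\apiv_x$.
\end{definition}

For $\alpha=\unit$ this is a pivotal structure. The next lemma is the rigid case of the description of pivotal structures in \cite{BD}.

\begin{lemma}\label{lem:cyclic}
The $\alpha$-twisted pivotal structures on $\BB$ are in bijection with the natural isomorphisms
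\[
\rho_{y,x}:\Hom(y\otimes x,K)\to\Hom(x\otimes y,K)
\]
which satisfy
\begin{equation}\label{eq:cyclic}
\rho_{y,\unit}=\Id,\qquad \rho_{z,y\otimes x}=\rho_{x\otimes z,y}\,\rho_{z\otimes y,x},\qquad \rho_{\unit,x}=\Id.
\end{equation}
In particular $\rho_{x,y}\,\rho_{y,x}=\Id$.
\end{lemma}

\begin{proof}
Define $\rho_{y,x}$ as the composite
\[
\Hom(y\otimes x,K)\simeq\Hom(y,K\otimes x^*)\xrightarrow{\ \aq_{{}^*x}\circ-\ }\Hom(y,{}^*x\otimes K)\simeq\Hom(x\otimes y,K).
\]
By the Yoneda lemma this is a bijection between natural isomorphisms $\aq$ and natural isomorphisms $\rho$. The first two equations of \eqref{eq:cyclic} say that $\aq_\unit=\Id$ and $\aq_{a\otimes b}=(a\otimes\aq_b)(\aq_a\otimes b^{**})$. These are the mates of the first two conditions on $\apiv$. By Yoneda again, the third equation holds if and only if $\rho_{\unit,K}(\Id_K)=\Id_K$. This means $\aq_\alpha=\coev_\alpha\circ\ev_\alpha$, which is the mate of $\apiv_\alpha=\Id$.
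\end{proof}

\section{Graphical calculus for arbitrary foliations}\label{sec:calculus}

Fix a tensor ideal $\II$ in an $\alpha$-twisted-pivotal category $\BB$. We use the definitions of \cite[\S2, \S4]{HSS}. A string net is a $\BB$-colored graph positively transverse to the leaves, and it is admissible if every component of the surface contains an $\II$-colored edge. Skein relations take place in foliated squares and must leave such an edge outside. Cobordisms carry collars, on which all foliations are standard. Boundary labellings have a label in $\II$ on every circle.

We use two results from that paper. First, gluing along a closed 1-manifold $\Gamma$ is computed by a coend over the string net category $\SN_\II(\Gamma)$, so that twisted string nets form a Morse-foliated TQFT \cite[Prop.~4.10, Thm.~1]{HSS}. We call this \emph{excision}. Second, the cup and the cap with one label $x\in\II$ have modules
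\begin{equation}\label{eq:disks}
U(x)=\Hom(\alpha,x),\qquad V(x)=\Hom(x,K),
\end{equation}
by \cite[Props.~4.6, 4.8]{HSS}.

\subsection{Diagrams and walls}

We record a cooriented foliation by its field $v$ of positive normal directions, and say that $v$ points upwards. Angles are measured in an auxiliary metric. Only homotopy classes of paths of directions will matter, so nothing depends on the metric.

We draw vertices as small upright coupons. Edges may have local maxima and minima, which are read as evaluations and coevaluations. Such a picture is called a \emph{diagram}. Along an edge, the color changes from $x$ to $x^*$ whenever the tangent makes a counterclockwise half-turn relative to $v$. Away from singular points we have two standard consequences of rigidity, see \cite[\S4]{Selinger}.
\begin{itemize}
\item[(D1)] An isotopy which keeps the coupons upright carries the coloring along and preserves the class of the diagram. Indeed, a generic one consists of progressive isotopies and snake relations.
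\item[(D2)] A homotopy of $v$ transports diagrams. One turns each coupon with $v$, lets its legs trail behind, and recolors the edges by continuity. This operation is local and depends only on the homotopy class of the path. It respects skein relations, since by (D1) the square of a relation can be shrunk and then turned as a single coupon. A full clockwise turn of $v$ replaces the colors of all edges and coupons by their double duals.
\end{itemize}
The relations used in this section can all be applied in arbitrarily small squares, and $\II$ is stable under duals. They are therefore admissible.

\begin{definition}
A \emph{wall} is an oriented strand colored by $\alpha$ where it runs upwards and by $K$ where it runs downwards. Its extrema are $\ev_\alpha^{\pm1}$ and $\coev_\alpha^{\pm1}$. A wall may cross any edge transversely. The crossing stands for $\apiv^{\pm1}$ if the wall runs upwards and for $\aq^{\pm1}$ if it runs downwards. In both cases, the color on the left of the oriented wall is the double dual of the color on its right.
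\end{definition}

\begin{lemma}
Walls obey the following rules.
\begin{itemize}
\item[\rm(W1)] A wall can be moved over any part of a diagram. What passes from its right to its left is replaced by its double dual. Crossings can be rotated freely.
\item[\rm(W2)] A wall bounding an empty disk can be erased, and two adjacent antiparallel walls can be reconnected.
\item[\rm(W3)] A crossing of two walls equals its oriented smoothing.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\apiv$ is natural and monoidal, an upward wall passes over every coupon, including evaluations and coevaluations. Since $\aq$ is the mate of $\apiv$, the same holds for downward walls, and a crossing passes through an extremum of the wall. Two opposite crossings cancel. This gives (W1). Rule (W2) is the invertibility of $\alpha$. For (W3), rotate the crossing until both walls run upwards and apply the twist relation.
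\end{proof}

Since crossings rotate freely, (D2) takes walls to walls and crossings to crossings.

\subsection{Singular points}

A \emph{field} on a cobordism $\Sigma$ consists of a finite set $P$ of interior points and a direction field $v$ on $\Sigma\smallsetminus P$ which is standard on the collars. Each $p\in P$ has an index $\ind_p(v)\in\Zz$. For a Morse foliation it is $1$ at sources and sinks and $-1$ at saddles.

\begin{definition}\label{def:SNv}
The module $\SN^\alpha_\II(\Sigma,v;X)$ is spanned by the admissible diagrams with boundary labelling $X$ which, near each $p\in P$, consist of finitely many walls ending at $p$. The number of outgoing ends minus the number of incoming ends must be $\ind_p(v)$. The relations are isotopy, the admissible skein relations in $\Sigma\smallsetminus P$, and the following.
\begin{itemize}
\item[(R1)] The ends at $p$ may turn around $p$. Two adjacent ends of opposite orientations may be joined and pulled off $p$.
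\item[(R2)] An edge passing on one side of $p$, and crossing no wall there, may be moved to the other side, where it crosses all the walls ending at $p$.
\end{itemize}
\end{definition}

The colors in (R2) match. The two positions of the edge differ by $\ind_p(v)$ full turns relative to $v$, and the crossings undo the resulting double duals.

\begin{lemma}\label{lem:disk}
Two diagrams which agree outside a disk $D$, and consist only of walls inside $D$, are equal.
\end{lemma}

\begin{proof}
By (W3) and (R1), we may assume that both systems of walls are embedded and have the same ends at each point of $P\cap D$. Their difference is then a cycle in $D\smallsetminus P$, so it is homologous to a sum of small loops around points of $P$. Homologous systems of oriented curves are related by isotopies and the moves (W2) and (W3). A small loop around $p$, crossing the walls which end there, is removed by (R2) and (W2).
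\end{proof}

\begin{lemma}\label{lem:same}
Adding a regular point to $P$ does not change the module. For a Morse foliation, Definition \ref{def:SNv} gives the module of \cite[Def.~4.4]{HSS}.
\end{lemma}

\begin{proof}
Using (R1), reduce the number of ends at $p$ to $|\ind_p(v)|$. This leaves no end at a regular point, one outgoing end at a source or sink, and one incoming end at a saddle. These are the local forms required in \cite{HSS}.

For such diagrams, (R2) is an isotopy at a regular point. At a Morse singularity it is, up to (D1), the sliding relation of \cite{HSS}. Turning the end is an isotopy at a source or sink. At a saddle it is generated by isotopies and by the relation of \cite{HSS} which changes the incoming direction.

The proof of Lemma \ref{lem:disk} uses only these relations when the ends are already reduced. Hence the reduction is independent of choices and respects (R1). It respects (R2) by (W1), so it is inverse to the inclusion of reduced diagrams.
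\end{proof}

\subsection{Changing the foliation}

Let $v$ and $v'$ be two fields. By Lemma \ref{lem:same} we may give them the same set $P$.

\begin{definition}
A \emph{cut} from $v$ to $v'$ is a pair $(C,\theta)$ of the following form. The set $C$ is a finite system of disjoint oriented curves, away from the collars, which are closed or end on $P$. The function $\theta:\Sigma\smallsetminus(C\cup P)\to\mathbb R$ is continuous, vanishes on the collars and satisfies $v'=e^{i\theta}v$. It drops by $2\pi$ when $C$ is crossed from right to left.
\end{definition}

Cuts exist. Take for $C$ the preimage of a non-zero regular value of the angle from $v$ to $v'$, and cone it off inside small disks around $P$. Following $\theta$ around $p$ shows that $C$ has $\ind_p(v')-\ind_p(v)$ more outgoing than incoming ends at $p$.

Let $T$ be a diagram for $v$, in general position with respect to $C$. Transport $T$ on $\Sigma\smallsetminus(C\cup P)$ along the homotopy $e^{is\theta}v$, $0\le s\le1$. By (D2), the new colors on the left of $C$ are the double duals of those on the right. We can therefore draw a wall along $C$. The result has the correct number of ends at $P$, so it is a diagram for $v'$. We call it $\Psi_{v,v'}(T)$.

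\begin{proposition}\label{prop:Psi}
This defines a linear map $\Psi_{v,v'}:\SN^\alpha_\II(\Sigma,v;X)\to\SN^\alpha_\II(\Sigma,v';X)$ which does not depend on the cut. We have
\[
\Psi_{v,v}=\Id,\qquad \Psi_{v',v''}\Psi_{v,v'}=\Psi_{v,v''}.
\]
These maps commute with gluing and with transport by diffeomorphisms.
\end{proposition}

\begin{proof}
First fix $T$ and compare two cuts $(C,\theta)$ and $(C',\theta')$. The function $(\theta-\theta')/2\pi$ is an integral 2-chain with boundary $C'-C$. Away from small disks around $P$, write it as a signed sum of small disks. Lowering $\theta$ by $2\pi$ on one of these disks, and adding its boundary to $C$, creates a wall loop inside which everything is replaced by its double dual. By (W1) and (W2) this does not change the class. Do this, or its inverse, for all the disks, and cancel antiparallel walls by (W1) and (W2). We reach the diagram given by $(C',\theta')$, except for walls near $P$. Lemma \ref{lem:disk} shows that the two classes agree.

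We can now choose the cut separately for each relation. Isotopies and skein relations are generated by ones supported in small disks which miss $P$. We choose $C$ to miss the disk and apply (D2). Relation (R1) is preserved by Lemma \ref{lem:disk}. For (R2), place the ends of $C$ at $p$ next to those of $T$. The moving edge then crosses either all of these ends or none, so (R2) is sent to (R2).

The empty cut gives $\Psi_{v,v}=\Id$. If $(C,\theta)$ goes from $v$ to $v'$ and $(C',\theta')$ from $v'$ to $v''$, then smoothing $(C\cup C',\theta+\theta')$ gives a cut from $v$ to $v''$. The composition law follows from (W3). Finally, cuts can be glued and transported by diffeomorphisms.
\end{proof}

\begin{theorem}\label{thm:oriented}
Identify the modules $\SN^\alpha_\II(\Sigma,v;-)$ for all fields $v$ by the isomorphisms $\Psi$. The resulting bimodules form an oriented categorified 2-TQFT, which is isomorphic to the functor $\orSN^\alpha_\II$ of \cite[Thm.~2]{HSS}.
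\end{theorem}

\begin{proof}
Composition and the symmetric monoidal structure come from the Morse-foliated TQFT, because $\Psi$ commutes with gluing and disjoint union. A diffeomorphism $\varphi$ acts by $\Psi\circ\varphi_*$. By Proposition \ref{prop:Psi}, this action respects composition and gluing.

We must show that $\varphi$ acts trivially if it is isotopic to the identity relative to the collars. Such a $\varphi$ is a product of diffeomorphisms supported in disks, so assume it is supported in a disk $D$. Choose $v$ with $P\cap D=\emptyset$. By (D1), every class has a representative $T$ disjoint from $D$. There is a cut from $\varphi_*v$ to $v$ with $C=\emptyset$ and $\theta=0$ outside $D$. Hence $\Psi\varphi_*(T)=T$.

The functor of \cite{HSS} has the same values as ours on generating objects and 1-morphisms. It remains to compare the generating 2-morphisms of \cite[\S5.2]{HSS}, each of which is realized by a diffeomorphism $\Phi$. If $\Phi$ preserves the foliation, both functors give $\Phi_*$. For a cusp-birth, $\Phi$ preserves the foliation outside a disk. A net missing this disk is sent in \cite{HSS} to its image together with one wall joining the two new singular points. For a crossing of two saddles, $\Phi$ preserves the foliation outside two disks. A net with a single wall in each disk is sent to a net of the same kind, by $\Phi$ on the complement. In both cases such nets span, and there is a cut supported in the disks. Lemma \ref{lem:disk} then identifies the map with $\Psi\circ\Phi_*$. Cusp-deaths are the inverses of cusp-births.
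\end{proof}

When $\alpha=\unit$, walls can be erased and the pivotal structure lets coupons rotate freely. Forgetting $v$ then identifies $\SN^\unit_\II(\Sigma,v;X)$ with the usual admissible string net module, as in \cite[Rem.~4.5]{HSS}, and $\Psi$ becomes the identity. We write $\orSN_\II$ for this untwisted theory.

\section{Morita invariance}\label{sec:morita}

\subsection{Cutting a surface into a disk}

Let $\Sigma$ be connected with non-empty boundary, with a labelling $X$ and a Morse foliation $v$. Choose an arc $\delta_p$ from each singular point $p$ to $\partial\Sigma$, and arcs $\gamma_1,\dots,\gamma_m$ with both ends on $\partial\Sigma$. We ask that these arcs are disjoint, avoid $X$, and cut $\Sigma$ into a disk $\Delta$. We also ask that each $\gamma_i$ runs along a leaf near a chosen point.

Let $Y$ be the dual graph. It has one coupon, placed in $\Delta$, with no inputs. One leg runs to each point of $X$, one wall runs to each singular point, and $m$ loops cross the arcs $\gamma_i$ at the chosen points. Color the $i$-th loop by $z_i\in\BB$ at that point. This determines the colors of all the legs at the coupon. Their tensor product $w(z)$ is a word in iterated duals of the labels of $X$, of $\alpha$, and of the $z_i$. Each $z_i$ occurs once covariantly and once contravariantly.

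\begin{proposition}\label{prop:cut}
Coloring the coupon of $Y$ gives an isomorphism
\[
\int^{z_1,\dots,z_m\in\BB}\Hom(\unit,w(z))\ \simeq\ \SN^\alpha_\II(\Sigma,v;X).
\]
\end{proposition}

\begin{proof}
Admissibility is automatic, since $X$ has a label in $\II$. We construct the inverse in two steps. The first follows the computation for disks in \cite[\S4.2]{HSS}.

Given a diagram, drag each edge crossing $\delta_p$ along this arc and across $p$, using (R2). We obtain a diagram in the surface slit along the $\delta_p$. Its class there, modulo isotopies and skein relations in the slit surface, depends only on the original class. Indeed, skein relations can be moved off $\delta_p$. If a coupon or a turning point of an edge passes through $\delta_p$, the result changes by (W1). Relation (R2) changes it at most by two cancelling crossings. If the end at $p$ turns past $\delta_p$, only walls in a slit disk are changed. A slit disk is simply connected, so (W2) and (W3) suffice to undo this change.

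Next, slide all intersections with $\gamma_i$ to the chosen point and fuse them into one strand $z_i$, taking $z_i=\unit$ if there are none. What remains is a diagram in $\Delta$, where $v$ is homotopic to a constant field. By (D2) and the planar calculus, it evaluates to a unique element of $\Hom(\unit,w(z))$. This element is unchanged by relations inside $\Delta$. When a coupon or a turning point passes through $\gamma_i$, it changes by a coend relation.

We have only applied relations of the string net module, and a coloring of $Y$ is sent to itself. So the two maps are inverse.
\end{proof}

\subsection{Corners of a twisted-pivotal category}

Let $\MM$ be an additive twisted-pivotal category with $\unit=e_0\oplus e_1$ and $\MM=\bigoplus_{a,b}\MM_{ab}$, where $\MM_{ab}=e_a\otimes\MM\otimes e_b$. Suppose that its twisting object is $\alpha_0\oplus\alpha_1$ with $\alpha_a\in\MM_{aa}$. Each corner $\MM_{aa}$ is then $\alpha_a$-twisted-pivotal. Let $\JJ$ be a tensor ideal of $\MM$, and put $\JJ_a=\JJ\cap\MM_{aa}$.

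\begin{definition}
The corner $\MM_{aa}$ is \emph{full} if every object of $\JJ$ is a retract of some $b\otimes y\otimes c$ with $y\in\JJ_a$, $b\in\MM\otimes e_a$ and $c\in e_a\otimes\MM$.
\end{definition}

\begin{proposition}\label{prop:morita}
The inclusion of a full corner induces an equivalence of oriented categorified 2-TQFTs $\orSN^{\alpha_a}_{\JJ_a}\simeq\orSN^{\alpha_0\oplus\alpha_1}_\JJ$.
\end{proposition}

\begin{proof}
Regard an $\MM_{aa}$-diagram as an $\MM$-diagram by inserting the idempotent $\unit\to e_a\to\unit$ in every complementary region. Between such regions, a wall of $\MM$ reduces to a wall colored by $\alpha_a$. This defines a map $j$ on string net categories and modules. It commutes with gluing, disjoint union, diffeomorphisms and $\Psi$.

Suppose that $\Sigma$ is connected with non-empty boundary, and that $X$ is labelled in $\MM_{aa}$. Apply Proposition \ref{prop:cut} to $\MM$. The coend splits as a direct sum, according to the component $\MM_{bc}$ of each $z_i$ and the summand of each wall. In a non-zero summand, adjacent indices in the word must match cyclically. So each complementary region of $Y$ carries a single index, $0$ or $1$. Every region contains an interval of $\partial\Sigma$ ending at a point of $X$, so its index is $a$. The only remaining summand is the coend for $\MM_{aa}$. Thus $j$ is bijective for $(\Sigma,X)$.

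For the cylinder, this says that $j$ is fully faithful on the string net category of the circle. Every object of the larger category is isomorphic to a single point labelled by some $x\in\JJ$. It is therefore a retract of some $b\otimes y\otimes c$. Moving $b$ around the circle shows that this object is isomorphic to $y\otimes c\otimes b\in\JJ_a$. Hence $j$ is an equivalence in $\Bimod$, and coends over the two circle categories agree.

Finally, cut a closed connected surface into a disk and its complement. Excision and the two preceding paragraphs show that $j$ is bijective in this case too.
\end{proof}

\section{Untwisting}\label{sec:untwist}

In this section $\BB$ is $\alpha$-twisted-pivotal, and one of the following holds.
\begin{itemize}
\item[(F)] The field $\kk$ is algebraically closed, $\BB$ is a finite tensor category, $\II=\Proj(\BB)$, and $n$ is the order of $\alpha$. This order is finite because $\BB$ has finitely many simple objects.
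\item[(S)] The category $\BB$ is additive and idempotent complete, $\II$ is closed under finite direct sums, and $\alpha^{\otimes n}\simeq\unit$ for some $n\geq1$ which is invertible in $\kk$.
\end{itemize}

\subsection{The algebra generated by $\alpha$}

In general, an associator can prevent the sum of the powers of an invertible object from being a group algebra. The twist relation removes this obstruction.

\begin{lemma}\label{lem:group}
There is a monoidal functor $\iota:\Zz/n\to\BB$ with $\iota(1)=\alpha$. Call \emph{canonical} the isomorphisms between tensor products of the objects $\iota(i)$ given by its monoidal structure. We can identify $K$ with $\iota(-1)$ so that the dualities, $\apiv$ and $\aq$ are canonical on all these objects.
\end{lemma}

\begin{proof}
Choose an isomorphism $u:\alpha^{\otimes n}\to\unit$. Monoidality and the twist relation give $\apiv_{\alpha^{\otimes n}}=\Id$. Naturality of $\apiv$ with respect to $u$ then reads
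\[
\alpha\otimes u=u\otimes\alpha.
\]
So removing $n$ consecutive factors from a power of $\alpha$ by means of $u$ does not depend on which factors are removed. Put $\iota(i)=\alpha^{\otimes i}$ for $0\le i<n$, and use this reduction as the monoidal structure. It is associative.

The functor $\iota$ carries the dualities of $\Zz/n$ to dualities of $\BB$, which identifies $K$ with $\iota(-1)$. The morphism $\apiv_\alpha$ is canonical by the twist relation. Monoidality gives the same for each $\apiv_{\iota(i)}$, and hence for its mate.
\end{proof}

Let $A=\bigoplus_{i\in\Zz/n}\iota(i)$ be the group algebra, with multiplication $\mu$. Let $\varepsilon:A\to K$ be the projection on $\iota(-1)$.

\begin{lemma}\label{lem:frob}
We have $\rho_{A,A}(\varepsilon\mu)=\varepsilon\mu$. For every right $A$-module $X$, the map $g\mapsto\varepsilon g$ is a bijection $\Hom_A(X,A)\to\Hom_\BB(X,K)$.
\end{lemma}

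\begin{proof}
The non-zero components of $\varepsilon\mu$ are the canonical isomorphisms $\iota(i)\otimes\iota(j)\to K$ for $i+j=-1$. The map $\rho$ is built from dualities and $\aq$, so by Lemma \ref{lem:group} it sends canonical isomorphisms to canonical isomorphisms. This proves the first claim.

The action of $\alpha$ is an isomorphism $r:X\otimes\alpha\to X$ whose $n$-th iterate is $X\otimes u$. A morphism $g$ with components $g_i:X\to\iota(i)$ is $A$-linear exactly when $g_{i+1}r=g_i\otimes\alpha$ for all $i$, under the canonical identifications. So $g_{-1}$ determines $g$. It can be chosen freely, because the recursion closes up after $n$ steps.
\end{proof}

\subsection{A twisted pivotal structure on bimodules}

Put $R_0=\unit$ and $R_1=A$. Let $\MM$ be the category of bimodules over $R_0\times R_1$, with the relative tensor product. Thus $\MM_{ab}$ consists of $R_a$-$R_b$-bimodules, and the corners are
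\[
\MM_{00}=\BB,\qquad \MM_{11}=\BB^\natural:={}_A\BB_A.
\]
In case (F), let $\JJ$ be the class of projective objects of $\MM$. In case (S), let $\JJ$ consist of the bimodules whose underlying object lies in $\II$. In both cases $\JJ_0=\II$, and we put $\II^\natural=\JJ_1$.

\begin{lemma}\label{lem:full}
The category $\MM$ is rigid, $\JJ$ is a tensor ideal, and both corners are full. In case {\rm(F)}, $\BB^\natural$ is a finite tensor category Morita equivalent to $\BB$, and $\II^\natural=\Proj(\BB^\natural)$.
\end{lemma}

\begin{proof}
Write $M\in\MM_{01}$ and $N\in\MM_{10}$ for $A$ seen as a one-sided module.

In case (F), the $\iota(i)$ are pairwise non-isomorphic simple objects, permuted transitively by $-\otimes\alpha$. So $A$ is simple as a right module, and hence as an algebra. Simple algebras in a finite tensor category are exact \cite[Thm.~7.1]{CSZ}. (For this algebra one can also use \cite[Cor.~12.4]{EO}.) Therefore $\MM$ is a finite multitensor category, and $\BB^\natural$ is a finite tensor category Morita equivalent to $\BB$ \cite[\S7.11--7.12]{EGNO}. The projective objects of $\MM$ form a tensor ideal.

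In case (S), $A$ is a separable Frobenius algebra, being the image of the group algebra of $\Zz/n$. Relative tensor products are then retracts of ordinary ones, so $\JJ$ is an ideal. The modules $M$ and $N$ are dual to each other on both sides. Every bimodule is a retract of a sum of products of $M$, $N$ and objects of $\BB$. Since $\MM$ is idempotent complete, it is rigid.

In $\MM$ we have epimorphisms $M\otimes N=A\to e_0$ and $N\otimes M=A\otimes A\to e_1$, given by the projection and by $\mu$. Both split in case (S). So for each $a$ there is an epimorphism $b\otimes c\to\unit_\MM$ with $b\in\MM\otimes e_a$ and $c\in e_a\otimes\MM$, which splits in case (S). For $x\in\JJ$ we obtain an epimorphism
\[
b\otimes(c\otimes x\otimes b)\otimes c\to x,\qquad c\otimes x\otimes b\in\JJ_a.
\]
It splits in case (S), and also in case (F) because $x$ is projective.
\end{proof}

\begin{proposition}\label{prop:structure}
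The category $\MM$ has a twisted pivotal structure with twisting object $\alpha\oplus A$. It restricts to $\apiv$ on $\BB$ and to a pivotal structure on $\BB^\natural$.
\end{proposition}

\begin{proof}
Put $K_0=K$ and $K_1=A$. The object $K_\MM=K_0\oplus K_1$ is invertible in $\MM$, with inverse $\alpha\oplus A$. We construct a cyclic symmetry for it and apply Lemma \ref{lem:cyclic}.

For an $R$-bimodule $X$ with actions $l_X$ and $r_X$, define
\[
\Tr_R(X)=\{f\in\Hom_\BB(X,K)\ :\ \rho_{X,R}(f\,r_X)=f\,l_X\}.
\]
We claim that $\Hom_\MM(X,K_a)\simeq\Tr_{R_a}(X)$ naturally in $X\in\MM_{aa}$. For $a=0$ the condition is empty. For $a=1$, let $g:X\to A$ be right $A$-linear and put $f=\varepsilon g$. By Lemma \ref{lem:frob} and naturality of $\rho$,
\[
\rho_{X,A}(f\,r_X)=\rho_{X,A}\big(\varepsilon\mu(g\otimes A)\big)=\varepsilon\mu(A\otimes g).
\]
So $f\in\Tr_A(X)$ if and only if $\varepsilon\mu(A\otimes g)=\varepsilon g\,l_X$. Both $\mu(A\otimes g)$ and $g\,l_X$ are right $A$-linear. By Lemma \ref{lem:frob}, the equation therefore says that $g$ is also left $A$-linear. This proves the claim.

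Now let $X\in\MM_{ab}$ and $Y\in\MM_{ba}$, and write $R=R_a$, $S=R_b$. By the claim, $\Hom_\MM(X\otimes_SY,K_\MM)$ is the space of morphisms $f:X\otimes Y\to K$ in $\BB$ such that
\begin{align}
f(r_X\otimes Y)&=f(X\otimes l_Y),\label{eq:bal}\\
\rho_{X\otimes Y,R}\big(f(X\otimes r_Y)\big)&=f(l_X\otimes Y).\label{eq:tr}
\end{align}
Put $f'=\rho_{X,Y}(f):Y\otimes X\to K$. Apply the bijection $\rho_{X,S\otimes Y}=\rho_{Y\otimes X,S}\,\rho_{X\otimes S,Y}$ to both sides of \eqref{eq:bal}. By naturality we get
\[
\rho_{Y\otimes X,S}\big(f'(Y\otimes r_X)\big)=f'(l_Y\otimes X).
\]
So \eqref{eq:bal} for $f$ is equivalent to \eqref{eq:tr} for $f'$. Since $f=\rho_{Y,X}(f')$, it follows in the same way that \eqref{eq:tr} for $f$ is equivalent to \eqref{eq:bal} for $f'$. Hence $\rho_{X,Y}$ restricts to a natural isomorphism
\[
\rho^\MM_{X,Y}:\Hom_\MM(X\otimes_SY,K_\MM)\to\Hom_\MM(Y\otimes_RX,K_\MM).
\]
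For all other pairs of components, both spaces vanish.

The middle equation of \eqref{eq:cyclic} for $\rho^\MM$ follows from that for $\rho$. Indeed, the spaces involved embed in spaces of morphisms from triple tensor products to $K$ in $\BB$, compatibly with $\rho$. The two unit equations say that $f\,r_X$ and $f\,l_X$ are exchanged by $\rho$ when $f\in\Tr_R(X)$, which is the definition of $\Tr_R(X)$.

On $\MM_{00}$ we have $\rho^\MM=\rho$. On $\MM_{11}$ the twisting object $A$ is the unit, so the structure is pivotal.
\end{proof}

\begin{theorem}\label{thm:untwist}
In case {\rm(F)} or {\rm(S)}, the category $\BB^\natural$ is pivotal and there is an equivalence of oriented categorified 2-TQFTs $\orSN^\alpha_\II\simeq\orSN_{\II^\natural}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:full} and Proposition \ref{prop:structure}, we can apply Proposition \ref{prop:morita} to both corners of $\MM$. It gives equivalences $\orSN^\alpha_\II\simeq\orSN^{\alpha\oplus A}_\JJ\simeq\orSN_{\II^\natural}$.
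\end{proof}

\begin{corollary}
In case {\rm(F)}, all twisted string net modules are finite-dimensional. As mapping class group representations, they are those of the Lyubashenko modular functor of $\ZZ(\BB^\natural)\simeq\ZZ(\BB)$, in the generalized sense of \cite{MSWY}.
\end{corollary}

\begin{proof}
This is the main theorem of \cite{MSWY} for the pivotal finite tensor category $\BB^\natural$. The string nets used there agree with the admissible ones by \cite[Prop.~4.16]{RST}.
\end{proof}

\section{Twisted string nets as a non-compact 3-TQFT}\label{sec:3d}

From now on $\kk$ is algebraically closed, $\BB$ is an $\alpha$-twisted-pivotal tensor category with enough projectives in the sense of \cite{EGNO}, and $\II=\Proj(\BB)$. Recall that projective and injective objects coincide.

Let $\Bord_{123}$ be the bicategory of closed oriented 1-manifolds, cobordisms, and 3-cobordisms with corners. Let $\Bord^{\mathrm{nc}}_{123}$ have only the non-compact 3-cobordisms.

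\begin{theorem}\label{thm:3d}
The theory $\orSN^\alpha_\II$ extends to $\Bord^{\mathrm{nc}}_{123}$ if and only if $\BB$ is finite and $\orSN^\alpha_\II(S^2)\neq0$. In that case:
\begin{enumerate}
\item The category $\BB^\natural$ is spherical. Evaluation on the 3-ball is a bijection from the extensions to the non-zero linear forms on the line $\orSN^\alpha_\II(S^2)$.
\item On closed surfaces, the extension is the TQFT of \cite{CGPV} for $\BB^\natural$.
\item It extends to $\Bord_{123}$ if and only if $\BB$ is a fusion category of non-zero global dimension.
\end{enumerate}
\end{theorem}

We use the following presentation.

\begin{theorem}[{\cite[Thm.~3.8]{Haioun}}]\label{thm:handles}
Extending an oriented categorified 2-TQFT $Z$ to $\Bord_{123}$ is equivalent to giving 2-morphisms
\[
Z_k:Z(S^{k-1}\times D^{3-k})\to Z(D^k\times S^{2-k}),\qquad k=0,1,2,3,
\]
subject to two conditions.
\begin{itemize}
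\item[\rm(a)] For $k=0,1,2$, the standard cancelling pair of a $k$-handle and a $(k+1)$-handle, attached in a disk, acts as the cancelling diffeomorphism.
\item[\rm(b)] The maps $Z_1$ and $Z_2$ are invariant under the \emph{flip}, which reflects one coordinate in each factor and so reverses the attaching sphere.
\end{itemize}
For $\Bord^{\mathrm{nc}}_{123}$, one omits $Z_0$ and the relation in which it occurs.
\end{theorem}

The non-compact version in \cite{Haioun} omits the top handle instead. The two versions are exchanged by reading 3-cobordisms backwards and reversing the 2-morphisms of the target.

\subsection{Necessary conditions}

\begin{proposition}\label{prop:necessary}
If $\orSN^\alpha_\II$ extends to $\Bord^{\mathrm{nc}}_{123}$, then $Z_3\neq0$ and $\BB$ is finite.
\end{proposition}

\begin{proof}
The 2--3 cancellation factors the identity of $V(x)$ through $\Id\otimes Z_3$. By \eqref{eq:disks}, $V(x)\neq0$ when $x$ is the projective cover of $K$. So $Z_3\neq0$, and in particular $\orSN^\alpha_\II(S^2)\neq0$.

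View $S^2$ as an annulus with two caps. By excision there is a non-zero class $\omega=T\cup(f_1\otimes f_2)$, where $T$ is a diagram in the annulus and $f_i\in V(x_i)$. The morphism $f_1:x_1\to K$ is non-zero, hence an epimorphism. Let $Q$ be an indecomposable projective. The composite
\[
e:\ {}^*Q\otimes x_1\otimes Q\xrightarrow{\ f_1\ }{}^*Q\otimes K\otimes Q\xrightarrow{\ \aq^{-1}\ }K\otimes Q^*\otimes Q\xrightarrow{\ \ev\ }K
\]
is an epimorphism. As $x_1$ is projective, $f_1=eh$ for some $h$. Slide the cap of $Q$ over the sink by (R2). This shows that $f_1=\psi_Q\cup f_1$, where $\psi_Q$ is a diagram in a cylinder. It consists of a vertical edge with the coupon $h$, and a $Q$-colored loop which starts from this coupon and goes once around the cylinder.

Attach a 1-handle to the two caps. Then $\omega$ is sent to the class $T\cup\psi_Q\cup Z_1(f_1\otimes f_2)$ on the torus. Only $\psi_Q$ depends on $Q$, and its underlying graph does not. Fix a curve $c$ which runs once over the handle and crosses the $Q$-loop once. A 2-handle attached along $c$ cancels the 1-handle, so it does not kill this class.

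Choose a field adapted to a thin annulus around $c$, and a cut leading to it, both independent of $Q$. Write $Z_1(f_1\otimes f_2)$ as a fixed finite sum of diagrams. For each summand, the labels on one boundary circle of the thin annulus have tensor product $G_1\otimes Q'\otimes G_2$. Here $G_1$ and $G_2$ do not depend on $Q$, and $Q'$ is an iterated dual of $Q$ of fixed order. The map $Z_2$ caps off this circle. So, for at least one summand,
\[
\Hom(G_1\otimes Q'\otimes G_2,K)\simeq\Hom(Q',{}^*G_1\otimes K\otimes G_2^*)\neq0.
\]
The object ${}^*G_1\otimes K\otimes G_2^*$ has finite length, so only finitely many indecomposable projectives $Q'$ map non-trivially to it. Hence $\BB$ has finitely many indecomposable projectives and is finite.
\end{proof}

\subsection{The handle maps}

Assume now that $\BB$ is finite and $\orSN^\alpha_\II(S^2)\neq0$. The data and relations of Theorem \ref{thm:handles} are carried along equivalences of categorified TQFTs. By Theorem \ref{thm:untwist}, we may therefore work with the ordinary string nets of $\CC=\BB^\natural$.

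Fix a non-zero linear form $\mt$ on $\orSN(S^2)$. This is the same as a non-zero two-sided modified trace on $\Proj(\CC)$ \cite{CGP}. Its existence means that $\CC$ is spherical \cite{SS}. It is unique up to a scalar, and the pairing
\[
\Hom(x,y)\otimes\Hom(y,x)\to\kk,\qquad f\otimes g\mapsto\mt_x(gf)
\]
is perfect whenever $x$ is projective \cite[Cor.~5.6]{GKP}. In particular, $\mt:\orSN(S^2)\to\kk$ is an isomorphism.

Let $\TT$ be the string net category of the circle, whose objects we take to be single points labelled by projectives. The cup and the cap have modules $U(x)=\Hom(\unit,x)$ and $V(x)=\Hom(x,\unit)$. In the handles of index 1 and 2, we treat one boundary circle as incoming and the other as outgoing. For a pivotal category this only dualizes a label. The annulus then has module $\TT(x,y)$, and the pair of disks has module $V(x)\otimes U(y)$.

\paragraph{The 3-handle and the 2-handle.}
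Put $Z_3=\mt$. The pairing $f\otimes g\mapsto\mt(f\cup g)$ between $V(x)$ and $U(x)$ is perfect. It is balanced over $\TT$, since it is defined on the sphere. So there is a unique natural transformation
\[
Z_2:\TT(x,y)\to V(x)\otimes U(y)
\]
such that pairing $Z_2(\varphi)$ with $g\in U(x)$ and $f\in V(y)$ gives $\mt(f\cup\varphi\cup g)$. It sends $\Id_x$ to $\sum_if_i\otimes g_i$, for dual bases of $V(x)$ and $U(x)$.

The identity $\sum_i\mt(f_i\cup g)\,g_i=g$ is the 2--3 cancellation. Conversely, this relation determines $Z_2(\Id_x)$, and hence $Z_2$. The flip acts on the spheres in the definition of $Z_2$ by orientation-preserving diffeomorphisms. These are isotopic to the identity, so $Z_2$ is flip-invariant.

\paragraph{A trace on the circle category.}
Given $\varphi\in\TT(x,x)$, glue the two ends of the cylinder to get a net on the torus. Let $c$ be the closed curve obtained from $\{\mathrm{pt}\}\times[0,1]$. Apply $Z_2$ along $c$, then apply $\mt$ to the resulting sphere. Call the result $\tau(\varphi)$. Translating the torus along $c$ shows that $\tau(\psi\varphi)=\tau(\varphi\psi)$.

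\begin{lemma}\label{lem:perfect}
The pairing $\TT(y,x)\otimes\TT(x,y)\to\kk$, $\psi\otimes\varphi\mapsto\tau(\psi\varphi)$, is perfect.
\end{lemma}

\begin{proof}
Let $G$ be a projective generator of $\CC$ and $E=\End(G)$. The form $\mt_G$ makes $E$ a symmetric algebra. Let $(a_i)$ and $(b_i)$ be dual bases for it.

By Proposition \ref{prop:cut}, $\TT(x,y)=\int^{z\in\CC}\Hom(z\otimes x,y\otimes z)$. The functor $(z,z')\mapsto\Hom(z\otimes x,y\otimes z')$ is exact in each variable, because $z\otimes x$ is projective and $y\otimes z'$ is injective. So the coend can be computed on $G$. We do the same for $\TT(y,x)$, with the strand winding in the opposite direction. This gives
\begin{align*}
\TT(x,y)&=F/[E,F],& F&=\Hom(G\otimes x,y\otimes G),\\
\TT(y,x)&=F'/[E,F'],& F'&=\Hom(y\otimes G,G\otimes x).
\end{align*}
The pairing $\langle g,f\rangle=\mt_{G\otimes x}(gf)$ identifies $F'$ with the dual of the $E$-bimodule $F$. Hence $F'/[E,F']$ is dual to $F^E=\{f: ef=fe\text{ for all }e\in E\}$.

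Let $\varphi$ and $\psi$ be represented by $f\in F$ and $g\in F'$. The curve $c$ meets the closure of $\psi\varphi$ in two $G$-strands with opposite directions. Applying $Z_2$ joins these strands by the coupon $a_i$ on one side of $c$ and by $b_i$ on the other. Therefore
\[
\tau(\psi\varphi)=\sum_i\mt_{G\otimes x}\big(g\,(y\otimes b_i)\,f\,(a_i\otimes x)\big)=\langle g,\nu(f)\rangle,\qquad \nu(f)=\sum_ib_i\,f\,a_i.
\]
It remains to prove that the norm map $\nu:F/[E,F]\to F^E$ is bijective.

A functor exact in each variable extends to an exact functor on $\CC^{op}\boxtimes\CC$ \cite[Prop.~1.11.2]{EGNO}. The object $G$ is a projective generator of both $\CC$ and $\CC^{op}$. So $F$ is flat as an $E$-bimodule, and therefore projective. Since $\nu$ is natural and additive in the bimodule, we may assume that $F=E\otimes E$.

In this case $e\mapsto[e\otimes1]$ identifies $E$ with $F/[E,F]$. Identify $E\otimes E$ with $\End_\kk(E)$ by letting $u\otimes u'$ act as $z\mapsto u\,\mt_G(u'z)$. Then $F^E$ is the space of left $E$-linear maps, and $\nu(e\otimes1)$ is right multiplication by $e$. So $\nu$ is bijective.
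\end{proof}

\paragraph{The 1-handle.}
By Lemma \ref{lem:perfect}, there is a unique map $Z_1:V(x)\otimes U(y)\to\TT(x,y)$ such that
\begin{equation}\label{eq:Z1}
\tau\big(\psi\circ Z_1(f\otimes g)\big)=\mt(f\cup\psi\cup g)\qquad\text{for all }\psi\in\TT(y,x).
\end{equation}
It is natural in $x$ and $y$ because $\tau$ is cyclic.

\begin{proof}[Proof of Theorem \ref{thm:3d}]
Necessity is Proposition \ref{prop:necessary}. For sufficiency, it remains to check that $Z_1$ is flip-invariant and cancels with $Z_2$.

The flip extends to the sphere in \eqref{eq:Z1}. It also extends to the torus, where it preserves the curve $c$. Since $Z_2$ is flip-invariant and $\mt$ is invariant under diffeomorphisms, the conjugate of $Z_1$ by the flip satisfies \eqref{eq:Z1}. By uniqueness it equals $Z_1$.

The left side of \eqref{eq:Z1} is obtained from the net $f\cup\psi\cup g$ on the sphere by applying a 1-handle, a cancelling 2-handle, and $\mt$. Such nets span, and $\mt$ is an isomorphism. So \eqref{eq:Z1} says exactly that the cancelling pair acts as the identity of $\orSN(S^2)$. The choice of $c$ is immaterial. Two curves running once over the handle differ by Dehn twists in the complement of the attaching disks, and these act trivially on $\orSN(S^2)$.

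Now consider the cancelling pair in a disk, where it gives an endomorphism of $U(x)$. Capping the disk with $f\in V(x)$ gives a map $U(x)\to\orSN(S^2)$ which commutes with the handle maps. These maps are jointly injective, because the pairing between $V(x)$ and $U(x)$ is perfect. So the endomorphism is the identity, and Theorem \ref{thm:handles} gives the extension.

Any extension has $Z_3\neq0$. We have seen that $Z_3$ then determines $Z_2$, and that the 1--2 cancellation forces \eqref{eq:Z1}. This proves (1).

The 3- and 2-handle maps of \cite{CGPV} are $\mt$ and the cutting map given by dual bases, so they are ours. Their 1-handle map inserts a loop in the new tube, and attaches it by a chromatic map to a projective edge, which can be taken inside one attaching disk. It therefore sends $f\otimes g$ to an element of $\TT(x,y)$. This element satisfies \eqref{eq:Z1} by their cancellation relation. This proves (2).

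By \cite{CGPV}, the TQFT on closed surfaces extends to all 3-cobordisms if and only if $\CC$ is semisimple of non-zero dimension. When it does, we get a vector $Z_0\in\orSN(S^2)$ satisfying the 0--1 cancellation on the sphere. Capping off as above gives this relation in the disk, so the once-extended theory extends too. Finally, a finite tensor category is a fusion category of non-zero global dimension if and only if its center is semisimple \cite[\S2.5--2.6]{DSPS}. Since $\ZZ(\CC)\simeq\ZZ(\BB)$, this proves (3).
\end{proof}

In particular, the invariant of closed 3-manifolds attached to $\BB$ is the chromatic spherical invariant of $\BB^\natural$. By \cite{BCG}, it is the renormalized Reshetikhin--Turaev invariant of $\ZZ(\BB^\natural)\simeq\ZZ(\BB)$.

\section{Examples}\label{sec:examples}

\subsection{Generalized Taft algebras}

\begin{example}
Let $\BB$ be the category of \cite[Ex.~7.12]{HSS}. It consists of modules over a generalized Taft algebra of dimension $81$, with simple objects $T_k$ for $k\in\Zz/9$. Its distinguished invertible object is $T_3$, so it is not unimodular. It has a twisted pivotal structure with $\alpha=T_6$ and $\orSN^\alpha_\II(S^2)\neq0$.

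By Theorem \ref{thm:3d}, $\BB$ defines a once-extended non-compact 3-TQFT. Here $A=T_0\oplus T_3\oplus T_6$, and $\BB^\natural$ is a spherical category of Frobenius--Perron dimension $81$ which gives the same theory.
\end{example}

\begin{example}
The category of \cite[Ex.~7.11]{HSS} has no pivotal structure, but has a twisted one with $\alpha$ of order $3$. Theorem \ref{thm:untwist} shows that it is Morita equivalent to a pivotal category.
\end{example}

\subsection{Positive characteristic}

\begin{example}
Let $\BB$ be the category of $\Zz/n$-graded vector spaces, $\alpha$ the line of degree $1$, and $\apiv$ the flip of tensor factors. Then $\BB^\natural$ is the category of representations of $\Zz/n$. If the characteristic of $\kk$ divides $n$, the algebra $A$ is exact but not separable, and $\BB^\natural$ is not semisimple although $\BB$ is. So case (F) is not contained in case (S).
\end{example}

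\subsection{A unimodular category with no twisted pivotal structure}

It is asked at the end of \cite{HSS} whether every unimodular category has a twisted pivotal structure. Known results give a negative answer.

\begin{example}
Suppose that a category with braiding $\sigma$ has a twisted pivotal structure. The composite $\sigma_{\alpha,x}\circ\apiv_x:x^{**}\otimes\alpha\to x\otimes\alpha$ has the form $j_x\otimes\alpha$. The monoidality of $\apiv$ and the hexagon axiom show that $j:(-)^{**}\to\Id$ is monoidal. So the category is pivotal.

Now let $H$ be a finite-dimensional Hopf algebra without a pair in involution; such algebras exist by \cite{Halbig}. The center $\ZZ(H\text{-mod})$ is braided and unimodular \cite{ENO}. It is not pivotal, by \cite{ShimizuPivotal} and \cite[Prop.~7.4]{HSS}. Hence it has no twisted pivotal structure.
\end{example}

\end{document}
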